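\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}
\usepackage{parskip}
\usepackage{amsmath,amsthm,amsfonts}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{question}{Question}

\newcommand{\id}{\mathrm{id}}
\newcommand{\Int}{\operatorname{int}}

\title[Products of spheres as branched coverings]{A Product of $k$ Spheres is a $k$-fold\\ Branched Covering of the Sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the least degree of a branched covering from a product of spheres to a sphere. For $k$ factors, of any dimensions, it is $k$. This meets the lower bound of Berstein and Edmonds and improves the upper bound $2^{k-1}$ of Gugnin. The coverings are piecewise linear, simple, and branched over locally flat submanifolds. They come from a general construction, by which multiplying a manifold by a sphere costs at most one sheet. We also bound the degree of $M\times S^a$ by the number of balls needed to cover $M$, when $M$ embeds in a sphere with trivial normal bundle of rank $a$.
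\end{abstract}

\maketitle

\section{Introduction}

Alexander \cite{A} proved in 1920 that each closed connected oriented piecewise linear $n$-manifold $M$ admits a branched covering map to $S^n$. In his construction the number of sheets grows with the size of a triangulation. We write $s(M)$ for the least possible number of sheets. This paper computes $s(M)$ for products of spheres and for some other products.

For surfaces two sheets are enough. Hilden \cite{H}, Hirsch \cite{Hi} and Montesinos \cite{M1} showed that three are enough in dimension three, and Fox \cite{F} showed that the $3$-torus needs all three. In dimension four Piergallini \cite{P} obtained four sheets with an immersed branch surface, and Iori and Piergallini \cite{IP} obtained five sheets with an embedded one.

The basic lower bound in arbitrary dimension is due to Berstein and Edmonds \cite{BE}. Let $\ell(M)$ be the rational cup length of $M$, that is, the largest number of rational cohomology classes of positive degree whose product is nonzero. They proved that $s(M)\geq \ell(M)$; see \cite{G1} for refinements with other target manifolds. The simplest manifolds of cup length $k$ are the products of $k$ spheres, and so the first test of their bound is whether these products attain it. Gugnin \cite{G2} showed that any such product carries an action of $(\mathbb{Z}/2)^{k-1}$ whose quotient is a sphere. Thus
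$$k\leq s(S^{m_1}\times\dots\times S^{m_k})\leq 2^{k-1},$$
and we know of no better published estimate for general products.

Our main result closes this gap.

\begin{thm}[\textbf{Products of Spheres}]\label{main}
Let $m_1,\dots,m_k$ be positive integers with sum $n$. There is a $d$-fold branched covering
$$S^{m_1}\times\dots\times S^{m_k}\rightarrow S^n$$
if and only if $d\geq k$. For every such $d$ the covering can be chosen simple, with a locally flat submanifold as its branch set.
\end{thm}

We add the factors one at a time, and the inductive step works for every manifold.

\begin{thm}\label{step}
For every closed connected oriented piecewise linear manifold $M$ of positive dimension and every $a\geq 1$,
$$s(M\times S^a)\leq s(M)+1.$$
In particular, if $s(M)=\ell(M)$, then $s(M\times S^a)=\ell(M\times S^a)=\ell(M)+1$.
\end{thm}

The obvious construction doubles the degree: one multiplies a covering $M\to S^m$ by the identity of $S^a$ and composes with a double covering $S^m\times S^a\to S^{m+a}$. We instead spin the given $d$-fold covering. The spun manifold differs from $M\times S^a$ by $d$ surgeries, and we place these so that a single extra sheet performs all of them. The idea of performing surgery on a covering space by changing the branch set goes back to Montesinos; see \cite{M2}.

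Cup length is also a lower bound for covering numbers of Lusternik--Schnirelmann type. Let $b(M)$ be the least number of balls whose interiors cover $M$. Then $\ell(M)+1\leq b(M)$, and equality holds in many examples. This suggests the following.

\begin{question}\label{q1}
When does a covering of a manifold by few balls give a branched covering of the sphere with few sheets?
\end{question}

We give an answer for products with a sphere. Here no branched covering of $M$ itself needs to be known.

\begin{thm}\label{balls}
Let $M$ be a closed connected piecewise linear $m$-manifold, let $m,a\geq1$, and suppose that $M\times[-1,1]^a$ embeds piecewise linearly in $S^{m+a}$. Then
$$\ell(M)+1\leq s(M\times S^a)\leq b(M).$$
\end{thm}

This determines $s(M\times S^a)$, for instance, when $M$ is a unitary group or a full flag manifold and $a$ is large enough; see Corollary~\ref{examples}.

\textit{Organization}. Section 2 fixes definitions and recalls the Berstein--Edmonds bound, together with a criterion for a map to be a branched covering. Section 3 describes a move which adds one sheet to a covering. In Section 4 we use this move to prove Theorems~\ref{main} and~\ref{step}. In Section 5 we treat doubles and prove Theorem~\ref{balls}. Each of the last two sections closes with some questions.

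\section{Branched Coverings and Positive Maps}

Manifolds, maps, balls and isotopies are piecewise linear unless we say otherwise. We write $B^n=[-1,1]^n$ and $S^n=\partial B^{n+1}$. We use collars freely, along with the following facts from \cite[Chapters 1--3]{RS}.

\begin{enumerate}
\item[(P1)] The closure of the complement of an $n$-ball in an $n$-sphere is an $n$-ball. The closure of the complement of a compact $n$-submanifold in a closed $n$-manifold is a manifold.
\item[(P2)] A homeomorphism between the boundaries of two balls extends to a homeomorphism of the balls.
\item[(P3)] Gluing an $n$-ball to an $n$-manifold, along an $(n-1)$-ball lying in the boundary of each, does not change the homeomorphism type of the manifold.
\item[(P4)] Two equally oriented embeddings of $B^n$ in the interior of a connected oriented $n$-manifold are isotopic.
\end{enumerate}

Let $X$ be a closed $n$-manifold. A map $f:X\to S^n$ is a \textit{$d$-fold branched covering} if it has finite fibers and is an ordinary $d$-fold covering over the complement of a subpolyhedron of dimension at most $n-2$. The smallest such subpolyhedron is the \textit{branch set} $\Delta_f$. Since the fibers are finite, $f^{-1}(\Delta_f)$ also has dimension at most $n-2$.

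Let $\kappa:B^2\to B^2$ be the cone on the connected double covering of the circle. We call $f$ \textit{nonsingular simple} if each point of $\Delta_f$ has a neighborhood $B^{n-2}\times B^2$ whose preimage consists of $d-2$ balls mapped homeomorphically and one ball on which $f$ is equivalent to $\id\times\kappa$. In that case $\Delta_f$ is a closed locally flat submanifold, possibly empty or disconnected, and the monodromy of each meridian is a transposition.

All our lower bounds come from the following result.

\begin{thm}[{Berstein--Edmonds \cite[Theorem~2.5]{BE}}]\label{BE}
If $X$ is a closed connected oriented $n$-manifold and $X\to S^n$ is a $d$-fold branched covering, then $d\geq\ell(X)$.
\end{thm}

By the K\"unneth formula, $\ell(M\times S^a)\geq\ell(M)+1$. In particular a product of $k$ spheres has cup length at least $k$.

Now let $X$ be oriented. We say that $f:X\to S^n$ is \textit{positive} if, for some triangulation of $X$, it is an orientation preserving embedding on every $n$-simplex. The next criterion underlies Alexander's argument \cite{A}; a version for radial projections is \cite[Theorem~3]{K}.

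\begin{lem}\label{positive}
A positive map is a branched covering.
\end{lem}

\begin{proof}
Subdivide so that $f$ is simplicial. It is still injective on each simplex. Let $\tau$ be an $(n-1)$-simplex of $X$, and let $\sigma,\sigma'$ be the two $n$-simplices containing it. They induce opposite orientations on $\tau$, so $f(\sigma)$ and $f(\sigma')$ induce opposite orientations on $f(\tau)$. Hence these are the two distinct $n$-simplices containing $f(\tau)$.

It follows that $f$ is a local homeomorphism off the $(n-2)$-skeleton of $X$, which is the full preimage of the $(n-2)$-skeleton of $S^n$. A proper local homeomorphism onto a connected manifold is a covering.
\end{proof}

\section{Adding a sheet}

The move in this section can be pictured as follows. Slit a covering space along a hypersurface with boundary, slit a new copy of $S^n$ along the image of that hypersurface, and glue the sides crosswise. We describe it using a thickened slit, which makes the resulting manifold easier to identify.

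Throughout this section $n\geq2$, and $F$ is a compact $(n-1)$-manifold with nonempty boundary. We put $E=F\times[-1,1]$, and we let $\rho:E\to E$ be the reflection $\rho(x,v)=(x,-v)$.

\begin{lem}\label{collar}
There is a map $\pi:\partial E\times[0,1]\to E$ with
$$\pi(x,0)=x,\qquad \pi(x,1)=\rho(x),$$
which is a double covering away from a copy of $\partial F$ in the interior of $E$. This copy has a neighborhood $\partial F\times B^2$ over which $\pi$ is equivalent to $\id\times\kappa$.
\end{lem}

\begin{proof}
Using a collar, write $F=F_1\cup(\partial F\times[0,1])$, where $\partial F\times\{0\}=\partial F_1$. Let $R$ be the rectangle $[0,1]\times[-1,1]$, and let $C$ be the arc formed by its three sides other than $\{0\}\times[-1,1]$. Then
$$E=(F_1\times[-1,1])\cup(\partial F\times R),\qquad
\partial E=(F_1\times\{\pm1\})\cup(\partial F\times C).$$
For $x\in F_1$ and $\varepsilon=\pm1$, set
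$$\pi((x,\varepsilon),u)=(x,\varepsilon(1-2u)).$$
This is a trivial double covering of $F_1\times[-1,1]$.

Next map the boundary of the disk $C\times[0,1]$ to $\partial R$ as follows. On $C\times\{0\}$ use the identity of $C$. On $C\times\{1\}$ use the reflection in the second coordinate of $R$. On the two remaining arcs use $((0,\varepsilon),u)\mapsto(0,\varepsilon(1-2u))$.

As we go once around the boundary of the disk, the image runs along $C$ from $(0,1)$ to $(0,-1)$, returns along the fourth side, and then repeats this circuit. So the map is a double covering of circles. Its cone is a map $C\times[0,1]\to R$ equivalent to $\kappa$. We define $\pi$ on $\partial F\times C\times[0,1]$ to be the product of this cone with the identity of $\partial F$.

The two definitions agree where both apply, namely over $\partial F_1\times[-1,1]$. Together they give the required map.
\end{proof}

\begin{lem}\label{sheet}
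Let $f:X\to S^n$ be a $d$-fold branched covering. Suppose that $E$ is embedded in $X$, that $f|_E$ is injective, and that $f(E)$ misses $\Delta_f$. Let
$$X'=\overline{X\setminus E}\ \cup\ \overline{S^n\setminus f(E)},$$
where $x\in\partial E$ is identified with $f(\rho(x))$. Then there is a $(d+1)$-fold branched covering $f':X'\to S^n$. If $f$ is nonsingular simple, so is $f'$.
\end{lem}

\begin{proof}
Inserting a collar does not change the homeomorphism type, so we may write
$$X'=\overline{X\setminus E}\ \cup\ (\partial E\times[0,1])\ \cup\ \overline{S^n\setminus f(E)},$$
with $(x,0)$ identified with $x$ and $(x,1)$ identified with $f(\rho(x))$. Define $f'$ on the three pieces to be $f$, the composition $f\circ\pi$, and the inclusion, respectively. By Lemma~\ref{collar} these maps agree on the common boundaries.

At each point of $E$ the map $f$ is a local homeomorphism. Near either end of the collar, the collar maps to the inner side of $f(\partial E)$ and the adjacent piece maps to the outer side. Hence $f'$ is a local homeomorphism along both ends.

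Let $\Gamma$ be the image under $f$ of the copy of $\partial F$ in Lemma~\ref{collar}. We have shown that $f'$ is a proper local homeomorphism, and so a covering, over the complement of $\Delta_f\cup\Gamma$. Outside $f(E)$ it has the $d$ old sheets and one new sheet. Inside $f(E)$ it has $d-1$ old sheets and the two sheets of $\pi$.

The sets $\Delta_f$ and $\Gamma$ are disjoint. Near $\Delta_f$ we have only added an unbranched sheet. Near $\Gamma$ the old sheets are unbranched, and the new ones have the form $\id\times\kappa$. This proves the last assertion.
\end{proof}

We say that $f'$ is obtained from $f$ by \textit{adding a sheet along $E$}.

\begin{remark}\label{stabilize}
If $F$ is a small ball, then $X'$ is homeomorphic to $X$ by (P1) and (P2). This is the familiar stabilization of a branched covering. It shows that for $n\geq 2$ a manifold with a nonsingular simple $d$-fold covering has one of every larger degree.
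\end{remark}

\section{Products with a sphere}

We first prove Theorems~\ref{main} and~\ref{step}, and then ask about other products.

\subsection{Multiplying by a sphere with one extra sheet}
Both theorems follow from the next statement.

\begin{thm}\label{construction}
Let $M$ be a closed connected oriented $m$-manifold, and let $f:M\to S^m$ be a $d$-fold branched covering. Assume that $m\geq2$, or that $m=d=1$. Then for every $a\geq1$ there is a $(d+1)$-fold branched covering $M\times S^a\to S^{m+a}$, which is nonsingular simple if $f$ is.
\end{thm}

\textit{Strategy of proof}. Spinning $f$ gives a $d$-fold covering $X\to S^{m+a}$. In each sheet we choose a thickened $(m-1)$-sphere, and we place these at different levels so that their images are disjoint. We join them by tubes and add one sheet along their union. The tubes ensure that filling in the spheres produces a ball, and this ball lets us recognize the new covering space.

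\textit{Notation}. Put $n=m+a$. Choose an $m$-ball $O^+\subset S^m\setminus\Delta_f$, and write $O^+=O\cup A$, where $O$ is a smaller ball and
$$A=\Sigma\times[-1,1]$$
is a collar. Here $\Sigma$ is an $(m-1)$-sphere, $\Sigma\times\{-1\}=\partial O$ and $\Sigma\times\{1\}=\partial O^+$. By (P1), the sets
$$P=\overline{S^m\setminus O},\qquad P^-=\overline{S^m\setminus O^+}$$
are balls, and $P=A\cup P^-$.

The preimage of $O^+$ consists of $d$ disjoint copies $O_i^+=O_i\cup A_i$, for $1\leq i\leq d$. We identify each $A_i$ with $\Sigma\times[-1,1]$ by means of $f$. Let $M^\circ=f^{-1}(P)$, which is $M$ with the interiors of the $O_i$ removed.

Finally, fix an embedding of $[1,2d]\times B^{a-1}$ in $S^a$. We call its first coordinate the \textit{level}. Divide $[1,2d]$ into the intervals
$$J_i=[2i-1,2i]\quad(1\leq i\leq d),\qquad G_i=[2i,2i+1]\quad(1\leq i<d),$$
and put $\delta_i=J_i\times B^{a-1}\subset S^a$.

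\begin{proof}[Proof of Theorem~\ref{construction}]
There are four steps.

\textbf{Step 1: spinning.} Let $W=M^\circ\times B^{a+1}$ and $X=\partial W$, and identify $\partial(P\times B^{a+1})$ with $S^n$. The map
$$f\times\id:W\to P\times B^{a+1}$$
is a $d$-fold covering away from $\Delta_f\times B^{a+1}$, and the preimage of the boundary is $X$. It therefore restricts to a $d$-fold branched covering
$$g:X\to S^n$$
with branch set $\Delta_f\times S^a$. Over the open set $\Int P\times S^a$, which contains this branch set, $g$ is the product of $f$ with the identity. So $g$ is nonsingular simple if $f$ is.

\textbf{Step 2: the slit.} We begin with the tubes. There are none if $d=1$, so for their construction we may assume $m\geq2$. Fix an $(m-1)$-ball $\sigma\subset\Sigma$.

\begin{claim}\label{tube}
For $1\leq i<d$ there is an isotopy of embeddings
$$\varphi_t:\sigma\times[-1,1]\to M^\circ\setminus f^{-1}(\Delta_f),\qquad t\in G_i,$$
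such that every $f\circ\varphi_t$ is injective, and
$$\varphi_{2i}(y,v)=(y,v)\in A_i,\qquad \varphi_{2i+1}(y,v)=(\theta_i(y),v)\in A_{i+1}$$
for some homeomorphism $\theta_i$ of $\sigma$.
\end{claim}

Since $\dim\sigma\geq1$, we can take $\theta_i$ to be either the identity or a reflection, so that the two prescribed embeddings are equally oriented in $M$. Shrinking $[-1,1]$ isotopes the first, within $A_i$, to an embedding in $\Int A_i$. It likewise isotopes the second, within $A_{i+1}$, to an embedding in $\Int A_{i+1}$.

The open manifold $\Int M^\circ\setminus f^{-1}(\Delta_f)$ is connected. Indeed $m\geq 2$, and we have removed from $M$ only disjoint balls and a subpolyhedron of codimension at least two. On this open manifold $f$ is a local homeomorphism. So it contains connected open sets
$$\Int A_i=V_1,\ V_2,\ \dots,\ V_r=\Int A_{i+1},$$
on each of which $f$ is injective, with $V_j\cap V_{j+1}\neq\emptyset$ for all $j<r$.

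In each of these intersections choose an embedding of $\sigma\times[-1,1]$ with the same orientation as before. By (P4) applied in $V_1,\dots,V_r$, we can pass from each embedding to the next by an isotopy inside a single $V_j$. Concatenating all these isotopies proves Claim~\ref{tube}.

Let $T_i\subset M^\circ\times G_i$ be the trace of this isotopy,
$$T_i=\{(\varphi_t(y,v),t): y\in\sigma,\ v\in[-1,1],\ t\in G_i\}.$$
We now return to the general case, allowing $d=1$, and set
$$E=\Big(\bigcup_{i=1}^{d}(A_i\times J_i)\ \cup\ \bigcup_{i=1}^{d-1}T_i\Big)\times B^{a-1}\ \subset\ M^\circ\times S^a\ \subset\ X.$$
The coordinate $v\in[-1,1]$ of each tube agrees at its ends with the collar coordinate of $A_i$ and of $A_{i+1}$. Hence $E=F\times[-1,1]$, where
$$F=\Big(\bigcup_{i=1}^{d}(\Sigma\times J_i)\ \cup\ \bigcup_{i=1}^{d-1}(\sigma\times G_i)\Big)\times B^{a-1}.$$
Here the $1$-handle $\sigma\times G_i$ is attached by the inclusion at one end and by $\theta_i$ at the other. Thus $F$ is a compact $(n-1)$-manifold with nonempty boundary. Note that the reflection $\rho$ of $E$ preserves the $S^a$-coordinate.

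The map $g$ also preserves the $S^a$-coordinate. Each nonempty slice of $E$ at a fixed point of $S^a$ is either some $A_i$ or the image of some $\varphi_t$. On each such slice $f$ is injective, with image disjoint from $\Delta_f$. So $g|_E$ is injective and $g(E)$ misses $\Delta_g$.

Lemma~\ref{sheet} now gives a $(d+1)$-fold branched covering $X'\to S^n$, nonsingular simple if $f$ is, where
$$X'=\overline{X\setminus E}\ \cup_{g\circ\rho}\ \overline{S^n\setminus g(E)}.$$
It remains to show that $X'$ is homeomorphic to $M\times S^a$.

\textbf{Step 3: filling the slit.} Consider the following subset of $M\times S^a$:
$$D=E\cup\bigcup_{i=1}^d(O_i\times\delta_i)
=\Big(\bigcup_{i=1}^{d}(O_i^+\times J_i)\ \cup\ \bigcup_{i=1}^{d-1}T_i\Big)\times B^{a-1}.$$
The set in parentheses is a chain of $(m+1)$-balls. Consecutive ones meet in an $m$-ball in the boundary of both, and the others are disjoint. So $D$ is an $n$-ball by (P3).

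\begin{claim}\label{extend}
The embedding $g\circ\rho:E\to S^n$ extends to an embedding $h:D\to S^n$.
\end{claim}

By (P2) there is a homeomorphism $\iota:O\to P^-$ that sends $(y,-1)$ to $(y,1)$ for every $y\in\Sigma$. For $(x,z)\in O_i\times\delta_i$ put
$$h(x,z)=(\iota(f(x)),z)\in P\times S^a.$$
The set $O_i\times\delta_i$ meets $E$ in $\partial O_i\times\delta_i$, and there this formula agrees with $g\circ\rho$. So $h$ is well defined.

Since $h$ preserves the $S^a$-coordinate, we may check injectivity one slice at a time. At a level in $J_i$ the slice of $D$ is $A_i\cup O_i$, and $h$ maps it homeomorphically onto $A\cup P^-$. At a level in the interior of $G_i$ the slice lies in $E$, where we already know that $h$ is injective. This proves Claim~\ref{extend}.

\textbf{Step 4: identifying the covering space.} Let $Z$ be the $(n+1)$-ball $D\times[0,1]$, and regard $D$ as the face $D\times\{0\}$. By (P1) and (P2), the embedding $h$ extends to a homeomorphism $\partial Z\to S^n$. This homeomorphism equals $g\circ\rho$ on $E$, and so it identifies $X'$ with
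$$\overline{\partial W\setminus E}\ \cup_{\id}\ \overline{\partial Z\setminus E}=\partial Y,
\qquad\text{where } Y=W\cup_E Z.$$
Here $Y$ is an $(n+1)$-manifold, since $E$ is an $n$-submanifold of both $\partial W$ and $\partial Z$.

Now attach $Z$ to all of $M\times B^{a+1}$, along $D\subset M\times S^a$, and call the result
$$\widehat Y=(M\times B^{a+1})\cup_D Z.$$
As $D$ is a ball, (P3) shows that $\widehat Y$ is homeomorphic to $M\times B^{a+1}$.

On the other hand $D\cap W=E$. Thus $\widehat Y$ is the union of $Y$ and the $d$ disjoint balls $O_i\times B^{a+1}$. The $i$th ball is attached to $\partial Y$ along
$$(\partial O_i\times B^{a+1})\cup(O_i\times\delta_i).$$
In the sphere $\partial(O_i\times B^{a+1})$, this set is the closure of the complement of the $n$-ball $O_i\times\overline{S^a\setminus\delta_i}$. So it is an $n$-ball by (P1). Applying (P3) $d$ times, we find that $\widehat Y$ is homeomorphic to $Y$.

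Therefore $Y$ is homeomorphic to $M\times B^{a+1}$, and $X'=\partial Y$ is homeomorphic to $M\times S^a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{step}]
Apply Theorem~\ref{construction} to a covering of least degree. If $\dim M=1$, then $M$ is a circle and this degree is $1$, so the hypothesis holds in that case too. If $s(M)=\ell(M)$, then Theorem~\ref{BE} gives
$$\ell(M)+1\leq\ell(M\times S^a)\leq s(M\times S^a)\leq\ell(M)+1.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The condition $d\geq k$ is necessary by Theorem~\ref{BE}. For sufficiency, start with the identity map of $S^{m_1}$ and apply Theorem~\ref{construction} with $a=m_2,\dots,m_k$ in turn. The result is a nonsingular simple $k$-fold covering. Larger degrees are given by Remark~\ref{stabilize} if $n\geq2$, and by the ordinary coverings of the circle if $n=1$.
\end{proof}

\begin{remark}
The branch sets can be read off from the proof. Each step replaces $\Delta_f$ by the disjoint union of $\Delta_f\times S^a$ and $\partial F$. Suppose $m\geq2$. If $a\geq2$, then $\partial F$ is a connected sum of $d$ copies of $S^{m-1}\times S^{a-1}$. If $a=1$, then $\partial F$ consists of $d+1$ copies of $S^{m-1}$.

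For example, we obtain $T^2$ branched over four points, $T^3$ branched over seven circles, and $T^4$ branched over seven tori and four spheres. The last count agrees with the formula $\chi(T^4)=4\chi(S^4)-\chi(\Delta)$, where $\Delta$ is the branch surface.
\end{remark}

\subsection{Questions}

Cup length is additive under products, and Theorem~\ref{step} shows that $s$ is subadditive when one factor is a sphere. The proof uses that parallel copies of $\Sigma$ have disjoint images. We do not know a substitute for this when the second factor is arbitrary.

\begin{question}
For which closed connected oriented manifolds $N$ does the inequality $s(M\times N)\leq s(M)+s(N)$ hold for all $M$?
\end{question}

Steps 3 and 4 extend homeomorphisms by coning, and so they do not keep track of smooth structures.

\begin{question}
Which smooth structures on a product of $k$ spheres arise on simple $k$-fold coverings of the standard sphere branched over smooth submanifolds?
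\end{question}

\section{Doubles and coverings by balls}

Here we prove Theorem~\ref{balls} and give examples. We then ask whether the sphere factor is needed.

\subsection{Making the folding map positive}

Let $Q\subset S^n$ be a compact connected $n$-submanifold with nonempty boundary. Its double $Q_+\cup Q_-$ folds onto $Q$, preserving orientation on $Q_+$ and reversing it on $Q_-$. Alexander \cite{A} corrects orientations by sending a simplex to the complementary region of the sphere. Kolay \cite[Section~3]{K} applies such a replacement to the negative simplices of a generic map, one at a time. We use the same replacement with large balls in place of simplices.

\begin{thm}\label{double}
If $Q$ is a union of $k$ balls of dimension $n$ with pairwise disjoint interiors, then the double of $Q$ is a $k$-fold branched covering of $S^n$.
\end{thm}

\begin{proof}
Call the balls $L_1,\dots,L_k$. By (P1) and (P2) there are homeomorphisms
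$$\iota_j:L_j\to\overline{S^n\setminus L_j}$$
which fix $\partial L_j$ pointwise. Each $\iota_j$ reverses the orientation inherited from $S^n$.

Map $Q_+$ to $S^n$ by the inclusion, and map the copy of $L_j$ in $Q_-$ by $\iota_j$. A point of $L_j$ which also lies in another ball, or in $\partial Q$, belongs to $\partial L_j$ and is fixed by $\iota_j$. So these formulas define a map on the double. Since $Q_-$ carries the opposite orientation to $Q$, the map is positive. By Lemma~\ref{positive} it is a branched covering.

A point of the nonempty open set $S^n\setminus Q$ has one preimage in each $L_j\subset Q_-$ and no others. Hence there are $k$ sheets.
\end{proof}

To apply this we must pass from overlapping balls to balls with disjoint interiors. One extra dimension is enough.

\begin{lem}\label{layers}
If a closed $m$-manifold $M$ is covered by the interiors of $k$ balls, then $M\times[0,1]$ is a union of $k$ balls of dimension $m+1$ with pairwise disjoint interiors.
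\end{lem}

\begin{proof}
Let the balls be $U_1,\dots,U_k$, and identify each with $B^m$. Define $\phi_j:M\to[0,1]$ to be $1-\max_i|x_i|$ on $U_j$ and zero elsewhere. Put $\Phi_0=0$ and $\Phi_j=\phi_1+\dots+\phi_j$. Then $\Phi_k$ is positive everywhere. Consider
$$N=\{(x,t)\in M\times\mathbb{R}: 0\leq t\leq\Phi_k(x)\}.$$
Triangulate $M$ so that $\Phi_k$ is linear on simplices. Both $N$ and $M\times[0,1]$ are then cell complexes made of prisms over the simplices, with the same face relations. They have isomorphic derived subdivisions, and so they are homeomorphic.

Now let
$$L_j=\{(x,t): x\in U_j,\ \Phi_{j-1}(x)\leq t\leq\Phi_j(x)\}.$$
The shear $(x,t)\mapsto(x,t-\Phi_{j-1}(x))$ takes $L_j$ to the pyramid over $B^m$, so $L_j$ is a ball. Its interior is given by $\Phi_{j-1}(x)<t<\Phi_j(x)$, and these interiors are pairwise disjoint.

Finally, fix $x\in M$. The interval $[0,\Phi_k(x)]$ is covered by those intervals $[\Phi_{j-1}(x),\Phi_j(x)]$ which have positive length, and for such $j$ we have $x\in U_j$. Thus the $L_j$ cover $N$.
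\end{proof}

\begin{proof}[Proof of Theorem~\ref{balls}]
The embedding hypothesis implies that $M$ is orientable, and the lower bound follows from Theorem~\ref{BE}. For the upper bound, multiply the balls of Lemma~\ref{layers} by $B^{a-1}$. This expresses $Q=M\times B^a\subset S^{m+a}$ as a union of $b(M)$ balls with disjoint interiors. The double of $Q$ is $M\times S^a$, so Theorem~\ref{double} applies.
\end{proof}

In the following examples, smooth manifolds carry their Whitehead triangulations \cite{W}.

\begin{cor}\label{examples}
\leavevmode
\begin{enumerate}
\item Let $M$ be a closed smooth stably parallelizable $m$-manifold which is $r$-connected, where $0\leq r\leq m-3$. Then for $a\geq m+1$,
$$s(M\times S^a)\leq\Big\lfloor\frac{m}{r+1}\Big\rfloor+1.$$
\item Let $G$ be a compact connected semisimple Lie group with maximal torus $T$, and let $\dim G/T=2q>0$. Then $s(G/T\times S^a)=q+1$ for $a\geq\dim T$.
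\item For $q\geq 1$ and $a\geq q^2$ we have $s(U(q)\times S^a)=q+1$.
\end{enumerate}
\end{cor}

\begin{proof}
Diffeomorphic manifolds have piecewise linearly homeomorphic Whitehead triangulations. We use this in two ways. First, the embedding hypothesis of Theorem~\ref{balls} holds whenever $M\times\mathbb{R}^a$ is diffeomorphic to an open subset of $\mathbb{R}^{m+a}$, and this condition persists when $a$ increases. Second, if $M$ is covered by $k$ open sets diffeomorphic to $\mathbb{R}^m$, then $b(M)\leq k$. Indeed, we may shrink the cover to a cover by compact sets and enclose each of these in the interior of a ball.

(1) Embed $M$ smoothly in $\mathbb{R}^{m+a}$. The normal bundle is stably trivial and has rank greater than $m$, so it is trivial. By a theorem of Zeeman \cite{Z} (see also \cite{OS}), a closed $r$-connected piecewise linear $m$-manifold with $r\leq m-3$ is covered by $k$ open balls whenever $k(r+1)>m$. Now apply Theorem~\ref{balls}.

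(2) The adjoint action identifies the product of $G/T$ and an open Weyl chamber with the set of regular elements of the Lie algebra. This gives the required embedding. The manifold $G/T$ is simply connected and symplectic. A closed simply connected symplectic $2q$-manifold is covered by $q+1$ smooth open balls \cite[Proposition~1]{RuS}. Its cup length is at least $q$, because the $q$th power of the symplectic class is nonzero. So the two bounds in Theorem~\ref{balls} coincide.

(3) Polar decomposition identifies $U(q)\times\mathbb{R}^{q^2}$ with $GL_q(\mathbb{C})$, which is open in $\mathbb{R}^{2q^2}$. For $\lambda\in S^1$, the Cayley transform identifies the set of unitary matrices not having the eigenvalue $\lambda$ with $\mathbb{R}^{q^2}$. Any $q+1$ distinct values of $\lambda$ give a cover of $U(q)$. The rational cohomology of $U(q)$ is an exterior algebra on $q$ generators, so again the two bounds coincide.
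\end{proof}

The bound in (1) is attained when $M$ is a product of copies of $S^{r+1}$, by Theorem~\ref{main}.

\subsection{Questions}

Theorem~\ref{balls} answers Question~\ref{q1} only after taking a product with a sphere. For products of spheres, Theorem~\ref{main} shows that removing that factor removes exactly one sheet. We have not proved this for the manifolds of Corollary~\ref{examples}.

\begin{question}
Is $s(U(q))=q$? Is $s(G/T)=\frac12\dim G/T$?
\end{question}

\begin{question}
Is there a constant $c$ such that $s(M)\leq m/(r+1)+c$ for every closed $r$-connected stably parallelizable $m$-manifold $M$?
\end{question}

\end{document}
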